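\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\medskip\noindent\textbf{Proof.}}{\hfill$\square$\par\medskip}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\temp}{temp}
\DeclareMathOperator{\fwd}{fwd}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{Temporalizing general digraphs:\\ polynomial inapproximability and a square-root approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The problem {\tt MRET} asks for a schedule of the arcs of a digraph which joins as many couples of vertices as possible by temporal paths. In its vertex version {\tt FCPP}, one orders the vertices and counts the couples joined by increasing paths. Bessy, Thomass\'e and Viennot gave a constant approximation for both problems in strong digraphs, and left the general case open. We show that in general digraphs the best ratio is polynomial. If $N$ is the number of vertices plus the number of arcs, both problems are NP-hard to approximate within $N^{2/5}$, and both can be approximated within $O(\sqrt N\log N)$. The algorithm relies on a structural result: for any two probability measures on the vertices of a strong digraph, there are an in-tree and an out-tree, sharing only their root, which carry a constant fraction of the first and of the second measure respectively. We also disprove the conjecture that every strong digraph on $n$ vertices has a forward cover of size $O(\log n)$. The worst case is $\Theta(n)$, and both the covering version and the request version of {\tt FCPP} are NP-hard to approximate within $n^{1-\varepsilon}$ in strong digraphs, where ratio $n$ is easy to achieve.
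\end{abstract}

\section{Introduction}

Suppose that each link of a one-way network can be opened only once. In which order should the links be opened so that many journeys are possible? This is the {\tt Maximum Reachability Edge Temporalisation} problem ({\tt MRET}). One gives a time to each arc of a digraph $D$, and counts the couples $(x,y)$ for which some path from $x$ to $y$ has increasing times. Balliu, Brunelli, Crescenzi, Olivetti and Viennot~\cite{BBCOV} proved that {\tt MRET} is NP-hard, and conjectured that it has a constant approximation. Bessy, Thomass\'e and Viennot~\cite{BTV} confirmed this for strong digraphs. They worked with the {\tt Forward Connected Pairs Problem} ({\tt FCPP}), in which the vertices are ordered instead of the arcs, and found in every strong digraph a \emph{bi-tree} with two sides of linear size. A bi-tree consists of an in-tree and an out-tree which have only their root in common.

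Acyclic digraphs are easy, since a topological ordering keeps all their paths. As every digraph is an acyclic arrangement of strong components, the strong case was presented in~\cite{BTV} as a step towards general digraphs, whose approximability was left open. We show that the two cases do not combine: unless P${}={}$NP, the best ratio for general digraphs is a power of the input size.

\paragraph*{Related work}
For {\tt MRET} and {\tt FCPP} in general digraphs, we know of no earlier hardness of approximation and of no non-trivial approximation algorithm. Brunelli, Crescenzi and Viennot~\cite{BCV} proved hardness within $n^{1-\varepsilon}$ when the arcs are grouped into trips which must be scheduled as blocks. Their result comes from the NP-hardness of connecting a single couple, a task which is trivial in {\tt MRET}. A neighbouring problem is to orient the edges of a graph so as to maximize reachability. It is polynomial for undirected graphs~\cite{HSY}, and H\"orsch~\cite{Hor} showed that it is APX-hard for mixed graphs. Its version with prescribed couples was proved hard to approximate by W{\l}odarczyk~\cite{Wlo}, using gap amplification.

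\paragraph*{Main results}
Let $D$ have $n$ vertices and $m$ arcs, and call $N=n+m$ its \emph{size}. Our main result is that {\tt MRET} and {\tt FCPP} are NP-hard to approximate within $N^{2/5}$, and hence within $n^{2/5}$ (Theorem~\ref{th:hard}), while both have a deterministic polynomial-time approximation with ratio
\[
O\bigl(\min\{\sqrt N\log N,\ n^{2/3}\}\bigr)
\]
(Theorem~\ref{th:algo}). The optimal exponent of $N$ thus lies between $2/5$ and $1/2$. We do not determine it exactly. Both bounds also have an extremal meaning, with no complexity assumption: some vertex ordering always keeps an $\Omega(1/(\sqrt N\log N))$ fraction of the connected couples, and in some digraphs no schedule keeps an $N^{-2/5}$ fraction of them.

The algorithm needs a stronger form of the bi-tree theorem of~\cite{BTV}. There, both sides of the bi-tree are measured by the same weight function. A strong component of a larger digraph, however, receives its ancestors at some vertices and serves its descendants from others. We prove that, up to the constant, the theorem holds for two unrelated weight functions (Theorem~\ref{th:two}).

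We then settle the questions of~\cite{BTV} on the request version {\tt RFCPP} and the covering version {\tt CFCPP} of {\tt FCPP}, both defined for strong digraphs. The conjecture that $O(\log n)$ orderings suffice to connect every pair in one direction or the other is false, as $n/3$ orderings may be needed (Proposition~\ref{pr:necklace}). Moreover both problems are NP-hard to approximate within $n^{1-\varepsilon}$, which is tight (Theorem~\ref{th:request}). Finally, the constant approximations of~\cite{BTV} cannot be turned into approximation schemes: in strong digraphs, {\tt MRET} is hard within $4-\varepsilon$ and {\tt FCPP} within $2-\varepsilon$ (Theorem~\ref{th:strong}).

\paragraph*{Main techniques: spectral gap amplification and bi-trees for two weights}
We encode an instance of the two disjoint paths problem in a gadget with three inputs and three outputs. Its shape is borrowed from the three-branch example of~\cite{BBCOV}. For a positive instance, all inputs can be connected to all outputs at once, so the connection matrix has spectral norm $3$. For a negative instance, every schedule gives norm at most $\sqrt{2+\sqrt3}<3^{3/5}$. We place copies of the gadget at the switches of a butterfly network. The norm bounds multiply along the stages, even though each copy may be scheduled differently. The idea of bounding the spread of information by a product of matrix norms comes from the lower bounds for one-way gossiping~\cite{EM,KCV,SW}.

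For the theorem with two weights, we start, as in~\cite{BTV}, from a cycle separator. The two weights may now both lie on the wrong side of the cycle. We show that adding two well-chosen ears to the cycle repairs this. The algorithm then packs bi-trees greedily, each time deleting the ancestors and descendants of a pivot, a step familiar from parallel algorithms for strong components~\cite{FHP}.

\section{Definitions}

Digraphs have no loops and may have cycles of length two. Paths and cycles are directed and do not repeat vertices. We often identify a subdigraph with its vertex set. A \emph{couple} is ordered and a \emph{pair} is not. A couple $(x,y)$ is \emph{connected} if there is a path from $x$ to $y$, where $x=y$ is allowed as in~\cite{BBCOV,BTV}. We write $\con(D)$ for the number of connected couples. The set of vertices with a path to $v$ is $\In(v)$, and the set of vertices with a path from $v$ is $\Out(v)$. Both contain $v$.

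A \emph{schedule} gives distinct integer times to the arcs, and a path is \emph{temporal} if its times increase. Given an ordering $<$ of the vertices, a path is \emph{forward} if its vertices increase. A couple joined by a temporal or a forward path is called \emph{temporal} or \emph{forward}. The optimum $\temp(D)$ of {\tt MRET} is the largest number of temporal couples in a schedule. The optimum $\fwd(D)$ of {\tt FCPP} is the largest number of forward couples in an ordering. Sorting the arcs by their tails makes all forward paths temporal~\cite[Theorem~1]{BTV}, and so
\begin{equation}\label{eq:chain}
\fwd(D)\le\temp(D)\le\con(D).
\end{equation}
We usually describe an ordering by an acyclic subdigraph, all of whose paths become forward in a topological ordering. For instance, a bi-tree with in-tree $T^-$ and out-tree $T^+$ gives $|T^-|\,|T^+|$ forward couples. The common root, called the \emph{center}, counts in both trees.

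All our reductions start from the following result. An \emph{instance} is a digraph $G$ with four distinct vertices $s_1,t_1,s_2,t_2$. It is \emph{linked} if there are vertex-disjoint paths $P_1$ from $s_1$ to $t_1$ and $P_2$ from $s_2$ to $t_2$.

\begin{theorem}[Fortune, Hopcroft and Wyllie~\cite{FHW}]\label{th:fhw}
It is NP-complete to decide whether an instance is linked.
\end{theorem}

We use two normal forms. To \emph{complete} an instance, add all missing arcs entering $s_1$, all missing arcs leaving $t_2$, and the arc $s_1t_2$. None of these arcs can lie on $P_1$ or $P_2$, so the answer does not change, and $G$ becomes strong. To \emph{split} a completed instance, replace each vertex $v$ by an arc $v^-v^+$ and each old arc $uv$ by $u^+v^-$, and take $s_i^-$ and $t_i^+$ as the new $s_i$ and $t_i$. The digraph is still strong and the answer is again unchanged. In a split instance which is not linked, any path from $s_1$ to $t_1$ shares an \emph{arc} with any path from $s_2$ to $t_2$.

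\section{Polynomial inapproximability}\label{sec:hard}

Let $G$ be a split instance. The \emph{star} $S_k(G)$ consists of disjoint copies $G^1,\dots,G^k$ of $G$, two new vertices $p,q$, the arc $pq$, and the arcs $t_1^ip$ and $qs_2^i$ for $1\le i\le k$. Its $i$-th \emph{input} is $s_1^i$ and its $i$-th \emph{output} is $t_2^i$.

\begin{proposition}\label{pr:star}
If $G$ is linked, then $S_k(G)$ contains a bi-tree with all inputs in its in-tree and all outputs in its out-tree. If $G$ is not linked, then for every schedule of $S_k(G)$ there are disjoint sets $X,Y\subseteq\{1,\dots,k\}$ such that, whenever a temporal path joins input $i$ to output $j\ne i$, we have $i\in X$ and $j\in Y$.
\end{proposition}

\begin{proof}
In the linked case, take the copies of $P_1$ and $P_2$ together with all arcs incident with $p$ or $q$.

Suppose that $G$ is not linked, and let $\tau$ be the time of $pq$. Put $i$ in $X$ if $G^i$ has a path from $s_1^i$ to $t_1^i$ with all times smaller than $\tau$. Put $i$ in $Y$ if $G^i$ has a path from $s_2^i$ to $t_2^i$ with all times larger than $\tau$. Two such paths would have no common arc, so $X\cap Y=\emptyset$. A path from input $i$ to output $j\neq i$ crosses $G^i$ from $s_1^i$ to $t_1^i$, goes through $pq$, and crosses $G^j$ from $s_2^j$ to $t_2^j$. If it is temporal, then $i\in X$ and $j\in Y$.
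\end{proof}

The \emph{connection matrix} of a scheduled star has entry $1$ at $(i,j)$ if a temporal path joins input $i$ to output $j$, and entry $0$ otherwise. We write $\|\cdot\|$ for the spectral norm, and set
\[
\rho=\frac{\sqrt2+\sqrt6}{2}=\sqrt{2+\sqrt3},\qquad \gamma=1-\log_3\rho=0.4006\ldots
\]
The inequality $\gamma>2/5$ follows from $\rho^{10}=362+209\sqrt3<729=3^6$.

\begin{proposition}\label{pr:norm}
If $G$ is not linked, then every connection matrix $M$ of $S_3(G)$ satisfies $\|M\|\le\rho$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:star}, we have $0\le M\le \mathrm{Id}+\mathbf 1_X\mathbf 1_Y^{\top}$ entrywise, with $X$ and $Y$ disjoint. The norm is monotone on non-negative matrices, so it suffices to bound the norm of the right-hand side. This norm is $1$ if $X$ or $Y$ is empty. Otherwise, normalize the orthogonal vectors $\mathbf 1_X,\mathbf 1_Y$ and extend them to an orthonormal basis. In this basis the matrix is the direct sum of $(1)$ and
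\[
\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad\text{where }\beta=\sqrt{|X|\,|Y|}\le\sqrt2 .
\]
Its norm is $(\beta+\sqrt{\beta^2+4})/2\le\rho$.
\end{proof}

Given $d\ge1$, put $k=3^d$. The \emph{butterfly} $B_d(G)$ has a vertex $(\ell,x)$, called a \emph{port} of \emph{level} $\ell$, for all $0\le\ell\le d$ and $x\in\{1,2,3\}^d$. For each $1\le\ell\le d$ and each triple $x^1,x^2,x^3$ of words which differ only in coordinate $\ell$, we add a new copy of $S_3(G)$. For $i=1,2,3$, we add an arc from $(\ell-1,x^i)$ to its $i$-th input and an arc from its $i$-th output to $(\ell,x^i)$. A \emph{block} is one of these stars with its six ports and the six arcs attaching them. Let $h$ be the size of a block. There are $dk/3$ blocks, so $B_d(G)$ has size at most $dkh$. Each vertex is in at most two blocks, and each cycle lies inside a star.

\begin{proposition}\label{pr:butterfly}
If $G$ is linked, then $\fwd(B_d(G))\ge k^2$. If $G$ is not linked, then
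\[
\temp(B_d(G))\le 5h^2(d+1)^2\,k^{2-\gamma}.
\]
\end{proposition}

\begin{proof}
Suppose that $G$ is linked. Keep in each star the bi-tree of Proposition~\ref{pr:star}, and keep all arcs incident with ports. This subdigraph is acyclic. It has a path from any port $(0,x)$ to any port $(d,y)$, obtained by changing $x$ into $y$ one coordinate at a time.

Suppose now that $G$ is not linked, and fix a schedule. Let $M_\ell$ be the $k\times k$ matrix with entry $1$ at $(x,y)$ if a temporal path joins $(\ell-1,x)$ to $(\ell,y)$, and entry $0$ otherwise. Such a path stays in one block. Hence $M_\ell$ is a direct sum of connection matrices, and $\|M_\ell\|\le\rho$ by Proposition~\ref{pr:norm}. A path from level $\ell$ to level $\ell'\ge\ell$ visits exactly one port of each level in between, and subpaths of temporal paths are temporal. The number of temporal couples of ports from level $\ell$ to level $\ell'$ is therefore at most
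\[
\mathbf 1^{\top}M_{\ell+1}\cdots M_{\ell'}\mathbf 1\le k\rho^{\ell'-\ell}\le k\rho^d=k^{2-\gamma}.
\]
In total there are at most $(d+1)^2k^{2-\gamma}$ temporal couples of ports.

Now consider any temporal path, from $u$ to $v$ say. If it contains no port, then $u$ and $v$ are in the same block, which leaves at most $dkh^2$ couples. Otherwise its first port $x$ and its last port $y$ form a temporal couple. Since $u$ shares a block with $x$ and $v$ shares a block with $y$, there are at most $(2h)^2$ choices of $(u,v)$ for given $(x,y)$. Adding the two counts gives the bound.
\end{proof}

\begin{theorem}\label{th:hard}
Fix $0<\varepsilon<\gamma$. Given a digraph $D$ of size $N$ and an integer $K$, it is NP-hard to distinguish between $\fwd(D)\ge K$ and $\temp(D)<K/N^{\gamma-\varepsilon}$. In particular, {\tt MRET} and {\tt FCPP} are NP-hard to approximate within $N^{2/5}$.
\end{theorem}

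\begin{proof}
Given a split instance $G$, take $D=B_d(G)$ and $K=k^2$, where $d$ is the least positive integer such that
\begin{equation}\label{eq:depth}
k^{\varepsilon}=3^{\varepsilon d}>5h^2(d+1)^2\cdot dh .
\end{equation}
As $\varepsilon$ is fixed, $d=O(\log h)$, and $D$ is built in polynomial time. If $G$ is linked, then $\fwd(D)\ge K$. Otherwise Proposition~\ref{pr:butterfly} and~\eqref{eq:depth} give
\[
\frac{K}{\temp(D)}>k^{\gamma-\varepsilon}\,dh\ge(dkh)^{\gamma-\varepsilon}\ge N^{\gamma-\varepsilon}.
\]
We conclude by Theorem~\ref{th:fhw}. By~\eqref{eq:chain}, the same gap holds for each of the two problems.
\end{proof}

Now fix one split instance $G$ which is not linked, and let $d$ grow. The stars are strong, so $\con(B_d(G))\ge k^2$, and~\eqref{eq:depth} holds for all large $d$. This gives an unconditional statement.

\begin{corollary}\label{co:gap}
There are digraphs $D$ of arbitrarily large size $N$ with $\temp(D)<\con(D)/N^{2/5}$.
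\end{corollary}

\section{Bi-trees for two weights}\label{sec:two}

In this section $D=(V,A)$ is strong and has at least two vertices, and $\mu,\nu$ are non-negative weight functions on $V$, each of total weight $1$. We look for a bi-tree whose in-tree is heavy for $\mu$ and whose out-tree is heavy for $\nu$. We begin with two known facts, and include their short proofs because we need them for arbitrary weights. The first is~\cite[Theorem~3]{BTV}.

\begin{proposition}\label{pr:cycle}
A cycle with two non-negative weight functions contains a bi-tree whose in-tree carries at least half of the first weight and whose out-tree carries at least half of the second.
\end{proposition}

\begin{proof}
Take a shortest subpath $x_1,\dots,x_j$ carrying at least half of one of the weights. If this is the first weight, use the subpath as in-tree, with center $x_j$, and the rest of the cycle as out-tree. By minimality, the vertices $x_1,\dots,x_{j-1}$ missed by the out-tree carry at most half of the second weight. The other case is symmetric, with center $x_1$.
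\end{proof}

Call a set $S\subseteq V$ a \emph{separator} if every strong component of $D-S$ has $\mu$-weight at most $1/2$. The second fact is Kao's cycle separator theorem~\cite{Kao}.

\begin{proposition}\label{pr:kao}
Some cycle of $D$ is a separator.
\end{proposition}

\begin{proof}
Run a depth-first search, and stop just before the completion of the first vertex that would bring the $\mu$-weight of the completed vertices above $1/2$. The completed vertices and the unvisited vertices each have weight at most $1/2$, and no arc goes from the former to the latter. Thus the current path of the search is a separator. Let $p_1,\dots,p_j$ be a minimal subpath of it which is a separator. Every superset of a separator is a separator, so if $j=1$ any cycle through $p_1$ will do.

Let $j\ge2$. By minimality, $D-\{p_1,\dots,p_{j-1}\}$ has a strong component $K$ of weight more than $1/2$, and $K$ must contain $p_j$. Likewise $D-\{p_2,\dots,p_j\}$ has a strong component $K'$ of weight more than $1/2$ which contains $p_1$. These components intersect, so $D[K\cup K']$ has a path from $p_j$ to $p_1$. It avoids $p_2,\dots,p_{j-1}$ and closes the required cycle.
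\end{proof}

We say that a subdigraph $H$ \emph{supports} $(\alpha,\beta)$ if there are disjoint sets $I,O\subseteq V\setminus H$ such that:
\begin{itemize}
\item every vertex of $I$ has a path to $H$ inside $I\cup H$, and $\mu(I\cup H)\ge\alpha$;
\item every vertex of $O$ has a path from $H$ inside $O\cup H$, and $\nu(O\cup H)\ge\beta$.
\end{itemize}
For $\mu=\nu$ uniform, the decomposition of~\cite{BTV} gives a cycle supporting $(1/3,1/3)$. The key step is that, for arbitrary weights, a cycle with two ears supports a constant amount of each.

\begin{proposition}\label{pr:core}
There is a strong subdigraph $H$ with at least two vertices and $|A(H)|\le|V(H)|+2$ which supports $(1/16,1/8)$.
\end{proposition}

\begin{proof}
Let $C$ be a cycle which is a separator. List the strong components of $D-C$ in topological order. Let $O$ be the union of the shortest initial segment, possibly empty, such that $\mu(O\cup C)\ge1/4$, and let $I=V\setminus(O\cup C)$. Then $\mu(O)\le 3/4$, and so $\mu(I\cup C)\ge1/4$ as well. No arc goes from $I$ to $O$. Since $D$ is strong, $D[O\cup C]$ is therefore spanned by an out-forest $F^+$, and $D[I\cup C]$ by an in-forest $F^-$, whose roots are in both cases exactly the vertices of $C$. If $\nu(O\cup C)\ge1/2$, we can take $H=C$. So we assume that $\nu(I\cup C)\ge1/2$. Our plan is to exchange the roles of the two sides, by collecting $\mu$ from $O\cup C$ and $\nu$ from $I\cup C$.

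\smallskip
\emph{Moving the weights to arcs.}
A \emph{link} is an arc with tail in $O\cup C$ and head in $I\cup C$. In particular, the arcs of $C$ are links. For a link $e$, let $P_e^+$ be the path of $F^+$ from a root to the tail of $e$, and let $P_e^-$ be the path of $F^-$ from the head of $e$ to a root. Their concatenation through $e$ is a path or a cycle $P_e$ which starts and ends on $C$. Let $U^+$ be the set of vertices on the paths $P_e^+$, and $U^-$ the set of vertices on the paths $P_e^-$. Both contain $C$.

A path from a vertex $x\in O$ to $C$ first leaves $O$ by a link, whose tail is in $U^+$. Hence every $x\in O\cup C$ has a path $Q_x$, possibly of length zero, which ends in $U^+$ and has all its other vertices in $O\setminus U^+$. Choose a link $e(x)$ such that $Q_x$ ends on $P^+_{e(x)}$. Symmetrically, for every $y\in I\cup C$, choose a link $f(y)$ and a path $Q'_y$ from $P^-_{f(y)}$ to $y$ whose vertices other than the first lie in $I\setminus U^-$. Define two weights on the links by
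\[
\mu'(e)=\sum_{x:\,e(x)=e}\mu(x),\qquad \nu'(e)=\sum_{y:\,f(y)=e}\nu(y).
\]
Their totals are at least $1/4$ and $1/2$ respectively.

\smallskip
\emph{Choosing two links.}
Sort the links by the positions of their tails in a preorder of $F^+$, with ties broken arbitrarily. In this \emph{first order}, for every vertex $z$, the links $e$ with $z\in P_e^+$ form an interval. Sorting by the positions of the heads in a preorder of $F^-$ gives a \emph{second order} with the same property for the paths $P_e^-$.

In any finite linearly ordered set with two non-negative weights, there is an element $e$ such that one of the sets $\{f:f\le e\}$ and $\{f:f\ge e\}$ carries at least half of the first weight, and the other carries at least half of the second. Indeed, take the least $e$ for which $\{f:f\le e\}$ carries at least half of one of the weights. Apply this to $\mu',\nu'$ in the first order. Then restrict each weight to the side it received, and apply it again in the second order. We obtain links $e_1,e_2$ and sets of links $X,Y$ with
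\[
\mu'(X)\ge1/16,\qquad\nu'(Y)\ge1/8,
\]
such that, for all $e\in X$ and $f\in Y$, the link $e_1$ lies weakly between $e$ and $f$ in the first order, and $e_2$ lies weakly between them in the second order.

Let $H=C\cup P_{e_1}\cup P_{e_2}$. This digraph is strong. Its arcs are those of $C$, one forest arc for each vertex of $H-C$, and $e_1,e_2$. Thus $|A(H)|\le|V(H)|+2$.

\smallskip
\emph{Checking the support.}
Let $I'$ be the set of vertices outside $H$ which lie on some $P_e$ with $e\in X$ or on some $Q_x$ with $e(x)\in X$. Let $O'$ be the set of vertices outside $H$ which lie on some $P_f$ with $f\in Y$ or on some $Q'_y$ with $f(y)\in Y$. By following these paths, every vertex of $I'$ reaches $H$ inside $I'\cup H$, and every vertex of $O'$ is reached from $H$ inside $O'\cup H$. Also $\mu(I'\cup H)\ge\mu'(X)$ and $\nu(O'\cup H)\ge\nu'(Y)$.

It remains to see that $I'$ and $O'$ are disjoint. Suppose that $z$ belongs to both, and first that $z\in O$. The paths $Q'_y$ and $P_f^-$ avoid $O$, so $z\in P_f^+$ for some $f\in Y$. In particular $z\in U^+$, so $z$ can lie on a path $Q_x$ only as its last vertex. Hence $z\in P_e^+$ for some $e\in X$. By the interval property, $z\in P^+_{e_1}\subseteq H$, a contradiction. The case $z\in I$ is symmetric, using $e_2$.
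\end{proof}

\begin{theorem}\label{th:two}
Let $c=1/192$. For any two non-negative weight functions $\mu,\nu$ of total weight $1$ on the vertices of a strong digraph, one can find in polynomial time a bi-tree with $\mu(T^-)\ge c$ and $\nu(T^+)\ge c$.
\end{theorem}

\begin{proof}
The case of one vertex is trivial. Otherwise take $H$ from Proposition~\ref{pr:core}, with sets $I,O$ witnessing its support. Span $I$ by in-trees rooted in $H$ and $O$ by out-trees rooted in $H$. As in~\cite{BTV}, move the $\mu$-weight of each in-tree and the $\nu$-weight of each out-tree to its root. Since $I$ and $O$ are disjoint, any bi-tree of $H$ extends to a bi-tree of $D$ carrying the same weights. It thus suffices to find a bi-tree in $H$ with at least $1/12$ of the new $\mu$-weight in its in-tree and at least $1/12$ of the new $\nu$-weight in its out-tree.

If $H$ is a cycle, we apply Proposition~\ref{pr:cycle}. Otherwise call a vertex of $H$ a \emph{branch vertex} if its total degree is at least $3$. The other vertices have in-degree and out-degree $1$. As $|A(H)|-|V(H)|\le2$, there are at most four branch vertices. They cut the arcs of $H$ into at most $4+2=6$ \emph{threads}, which are paths or cycles starting and ending at branch vertices, with no branch vertex inside. Choose a thread $P$ such that the heads of its arcs carry at least $1/6$ of the $\mu$-weight of $H$. Choose a thread $Q$ such that the tails of its arcs carry at least $1/6$ of the $\nu$-weight of $H$.

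If $P=Q$, this thread lies on a cycle of $H$, and Proposition~\ref{pr:cycle} concludes. If $P\ne Q$, let $W$ be a path of $H$ from the end of $P$ to the start of $Q$, possibly of length zero. It contains no internal vertex of $P$, for it would then return to the end of $P$. It contains no internal vertex of $Q$, for it would have met the start of $Q$ earlier. So the interior of $P$, followed by $W$ and by the interior of $Q$, is a path. With the end of $P$ as center, this path is the required bi-tree.

All the choices in this section can be made in polynomial time.
\end{proof}

We will use Theorem~\ref{th:two} in the following form, which applies to all digraphs.

\begin{corollary}\label{co:pivot}
For every vertex $v$ of a digraph, one can find in polynomial time a bi-tree inside $\In(v)\cup\Out(v)$ with $|T^-|\ge c\,|\In(v)|$ and $|T^+|\ge c\,|\Out(v)|$.
\end{corollary}

\begin{proof}
Let $K=\In(v)\cap\Out(v)$ be the strong component of $v$. Span $\In(v)$ by an in-forest and $\Out(v)$ by an out-forest, both with root set $K$. These forests meet only in $K$. For $x\in K$, let $\mu(x)$ be proportional to the number of vertices of the in-tree rooted at $x$, and $\nu(x)$ to that of the out-tree rooted at $x$. Apply Theorem~\ref{th:two} to $K$. Then attach the in-trees rooted in $T^-$ and the out-trees rooted in $T^+$.
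\end{proof}

\section{Packing bi-trees in a general digraph}\label{sec:algo}

To \emph{pivot} at a vertex $v$ is to record the bi-tree of Corollary~\ref{co:pivot} and to delete $\In(v)\cup\Out(v)$. The sets $\In$ and $\Out$ always refer to the current digraph. The bi-trees recorded by successive pivots are vertex-disjoint, so their union is acyclic, and each pivot earns at least $c^2\,|\In(v)|\,|\Out(v)|$ forward couples. We say that a couple is \emph{lost} at a pivot if it is connected before the deletion and not after it, including when one of its vertices is deleted. A path from $x$ to $y$ which meets $\In(v)\cup\Out(v)$ has $x\in\In(v)$ or $y\in\Out(v)$. Therefore
\begin{equation}\label{eq:lost}
\text{every couple $(x,y)$ lost by pivoting at $v$ has $x\in\In(v)$ or $y\in\Out(v)$.}
\end{equation}

\begin{proposition}\label{pr:sqrt}
One can find in polynomial time an ordering with $\Omega\bigl(\con(D)/(\sqrt N\log N)\bigr)$ forward couples.
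\end{proposition}

\begin{proof}
Group the vertices $x$ of $D$ according to the value of $\lfloor\log_2|\Out(x)|\rfloor$, and let $S$ be a group from which the largest number $\kappa$ of connected couples start. Then $\kappa\ge\con(D)/(1+\log_2n)$. There is a number $\Delta$ such that $\Delta/2\le|\Out(x)|<\Delta$ for all $x\in S$. Writing $\sigma=|S|$, we have $\sigma\Delta/2\le\kappa\le\sigma\Delta$. Put $\lambda=5\sqrt N$. If $\Delta\le\lambda$, the couples $(x,x)$ already number at least $\kappa/\lambda$, so we assume $\Delta>\lambda$.

Call a couple $(x,y)$ \emph{relevant} if $x\in S$. In the current digraph, let $a(v)=|\In(v)\cap S|$ and $b(v)=|\Out(v)|$. As long as some vertex $v$ satisfies
\[
a(v)\ge\sigma/\lambda\qquad\text{and}\qquad b(v)\ge\Delta/\lambda,
\]
pivot at $v$. By~\eqref{eq:lost}, the number of relevant couples lost at this pivot is at most
\[
a(v)\Delta+b(v)\sigma\le2\lambda\,a(v)\,b(v),
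\]
whereas at least $c^2a(v)b(v)$ forward couples are earned.

When the process stops, let $L$ be the set of remaining vertices $v$ with $a(v)<\sigma/\lambda$. Every other remaining vertex has $b(v)<\Delta/\lambda$. We count the relevant couples $(x,y)$ which are still connected.
\begin{itemize}
\item At most $n\sigma/\lambda\le n\sigma\Delta/\lambda^2$ of them have $y\in L$.
\item At most $\sigma\Delta/\lambda$ of them have $x\notin L$.
\item Each of the others is joined by a path using an arc $uv$ with $u\in L$ and $v\notin L$. One such arc accounts for at most $a(u)b(v)\le\sigma\Delta/\lambda^2$ couples.
\end{itemize}
The total is at most
\[
\sigma\Delta\left(\frac N{\lambda^2}+\frac1\lambda\right)\le\sigma\Delta\left(\frac1{25}+\frac15\right)<\frac{\sigma\Delta}4\le\frac\kappa2 .
\]
So at least $\kappa/2$ relevant couples were lost, and at least $c^2\kappa/(4\lambda)$ forward couples were earned.
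\end{proof}

In dense digraphs, many couples can survive the pivots. We then recover a good share of them with the random ranks used by Cohen~\cite{Coh} to estimate the sizes of reachability sets.

\begin{proposition}\label{pr:dense}
One can find in polynomial time an ordering with $\Omega(\con(D)/n^{2/3})$ forward couples.
\end{proposition}

\begin{proof}
Pivot as long as some vertex $v$ has $|\In(v)|\ge n^{1/3}$ and $|\Out(v)|\ge n^{1/3}$. By~\eqref{eq:lost}, such a pivot loses at most $n(|\In(v)|+|\Out(v)|)\le2n^{2/3}|\In(v)|\,|\Out(v)|$ couples. If at least half of the connected couples are lost in this way, the recorded bi-trees suffice. Otherwise the remaining digraph $D'$ has $\con(D')\ge\con(D)/2$, and we work in $D'$.

Let $L$ be the set of vertices with $|\In(v)|<n^{1/3}$, and let $M$ be the set of the other vertices. Every $v\in M$ has $|\Out(v)|<n^{1/3}$, and no arc goes from $M$ to $L$. Rank $L$ and $M$ independently and uniformly at random. For $u\in L$, let $f(u)$ be the first vertex of $\In(u)$. For $v\in M$, let $g(v)$ be the first vertex of $\Out(v)$.

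If $f(u)=x$, then every vertex $w$ on a path from $x$ to $u$ satisfies $x\in\In(w)\subseteq\In(u)$, and so $f(w)=x$. Hence each non-empty class $f^{-1}(x)$ is spanned by an out-tree rooted at $x$. Similarly, each non-empty class $g^{-1}(y)$ is spanned by an in-tree rooted at $y$. These disjoint trees, together with all arcs from $L$ to $M$, form an acyclic digraph $F$.

To each connected couple $(x,y)$ of $D'$ we associate an event which implies that it is connected in $F$. If $x,y\in L$, the event is $f(y)=x$. If $x,y\in M$, it is $g(x)=y$. If $x\in L$ and $y\in M$, we fix an arc $uv$ from $L$ to $M$ on a path from $x$ to $y$, and the event is that $f(u)=x$ and $g(v)=y$. Each event has probability at least $n^{-2/3}$, so in expectation at least $\con(D')/n^{2/3}$ of them occur.

Given an initial segment of a ranking, the probability that a specified vertex comes first in a specified set is $0$, $1$, or the inverse of the size of that set. The method of conditional expectations therefore finds suitable rankings deterministically in polynomial time.
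\end{proof}

Combining Propositions~\ref{pr:sqrt} and~\ref{pr:dense} with~\eqref{eq:chain} gives our second main theorem.

\begin{theorem}\label{th:algo}
{\tt MRET} and {\tt FCPP} have deterministic polynomial-time approximation algorithms with ratio $O(\min\{\sqrt N\log N,\,n^{2/3}\})$. The guarantee holds even with respect to $\con(D)$.
\end{theorem}

Theorems~\ref{th:hard} and~\ref{th:algo} remain true if the couples $(x,x)$ are not counted. For the former, the proof is unchanged. For the latter, delete the isolated vertices, and note that a spanning forest of the underlying graph then gives at least $n/2$ non-trivial forward couples. The better of this solution and the previous one loses at most a factor $3$.

\section{Requested pairs and forward covers}\label{sec:request}

We return to strong digraphs. An ordering \emph{serves} a pair $\{x,y\}$ if $(x,y)$ or $(y,x)$ is forward. In {\tt RFCPP}, one is given a set $R$ of requested pairs, and seeks an ordering serving as many of them as possible. A \emph{forward cover} is a set of orderings which together serve all pairs, and {\tt CFCPP} asks for a smallest one.

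Both problems have an easy $n$-approximation. For each vertex $v$, take a topological ordering of a spanning out-tree rooted at $v$. These $n$ orderings form a forward cover, and one of them serves at least $2|R|/n$ requests. Conjecture~1 of~\cite{BTV} states that there is always a forward cover of size $O(\log n)$. In fact, the easy bounds are optimal up to a constant factor.

\begin{proposition}\label{pr:necklace}
For every $k\ge2$, there is a strong digraph on $3k$ vertices with $k$ pairs, no two of which are served by the same ordering. In particular, each of its forward covers has size at least $n/3$.
\end{proposition}

\begin{proof}
Take vertices $a_i,x_i,y_i$ for $i\in\mathbb Z/k\mathbb Z$, with the arcs $a_ix_i$, $a_iy_i$, $x_ia_{i+1}$ and $y_ia_{i+1}$. A path between $x_i$ and $y_i$, in either direction, visits $a_{i+1},a_{i+2},\dots,a_i$ in this order. So $\{x_i,y_i\}$ is served only if $a_{i+1}$ precedes all the other vertices $a_j$.
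\end{proof}

To obtain hardness, we give this example a second lane, which is useful only for linked instances. Let $G$ be a completed instance, not split, on $g$ vertices. The digraph $L_k(G)$ consists of copies $G^1,\dots,G^k$ of $G$, a vertex $z$, vertices $a_i,b_i$ for $0\le i\le k$, and vertices $x_i,y_i$ for $1\le i\le k$. We add the arcs $za_0$, $zb_0$, $a_kz$, $b_kz$ and, for $1\le i\le k$, the arcs
\[
a_{i-1}s_1^i,\quad t_1^ia_i,\quad b_{i-1}s_2^i,\quad t_2^ib_i,\qquad b_{i-1}x_i,\quad b_{i-1}y_i,\quad x_ia_i,\quad y_ia_i .
\]
This digraph is strong and has $n=k(g+4)+3$ vertices. The requests are the $k$ pairs $\{x_i,y_i\}$.

\begin{proposition}\label{pr:lanes}
If $G$ is linked, then some ordering of $L_k(G)$ serves all $k$ requests, and there is a forward cover of size at most $\lceil\log_2n\rceil+2$. If $G$ is not linked, then every ordering serves at most two requests.
\end{proposition}

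\begin{proof}
Suppose that $G$ is linked. The copies of $P_1$ and $P_2$ give a path
\[
a_0,P_1^1,a_1,\dots,P_1^k,a_k,\ z,\ b_0,P_2^1,b_1,\dots,P_2^k,b_k .
\]
Call the vertices outside this path \emph{free}. Each free vertex has an out-neighbour before $z$ on the path and an in-neighbour after $z$. This is clear for $x_i$ and $y_i$, and for a vertex of $G^i$ we use $s_1^i$ and $t_2^i$, since $G$ is completed. Given a set $X$ of free vertices, list first $X$, then the path, and then the other free vertices. In this ordering, forward paths lead from every vertex before $z$ to $z$, and from $z$ to every later vertex.

The choice $X=\{x_1,\dots,x_k\}$ serves all requests. Taking for $X$ the empty set and then the set of all free vertices serves all pairs which meet the path. Finally, number the free vertices in binary, and for each digit take for $X$ the vertices where this digit is $1$. These orderings serve all pairs of free vertices.

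Conversely, suppose that an ordering $<$ serves three requests, with indices $i<j<l$. A path between $x_r$ and $y_r$ goes from $a_r$ to $b_{r-1}$, and must pass through $z$ on the way. We thus get a forward path $P$ from $a_i$ to $z$, a forward path $Q$ from $z$ to $b_{l-1}$, and the inequalities $a_j<z<b_{j-1}$. Apart from $z$, the vertices of $P$ are smaller than $z$ and those of $Q$ are larger. Each of $P$ and $Q$ meets both $\{a_{j-1},b_{j-1}\}$ and $\{a_j,b_j\}$. Since $b_{j-1}>z$, the path $P$ contains $a_{j-1}$, and so $Q$ contains $b_{j-1}$. Since $a_j<z$, the path $Q$ contains $b_j$, and so $P$ contains $a_j$. Hence $P$ crosses $G^j$ from $s_1^j$ to $t_1^j$, and $Q$ crosses it from $s_2^j$ to $t_2^j$. These two subpaths are disjoint, so $G$ is linked.
\end{proof}

The next theorem gives, in particular, a negative answer to Problem~4 of~\cite{BTV} unless P${}={}$NP.

\begin{theorem}\label{th:request}
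For every $\varepsilon>0$, {\tt RFCPP} and {\tt CFCPP} are NP-hard to approximate within $n^{1-\varepsilon}$ in strong digraphs.
\end{theorem}

\begin{proof}
Use $L_k(G)$ with $k=g^{\lceil2/\varepsilon\rceil}$. Then $g\le n^{\varepsilon/2}$ and $n\le3kg$, so $k\ge n^{1-\varepsilon/2}/3$. By Proposition~\ref{pr:lanes}, the optimum of {\tt RFCPP} is $k$ if $G$ is linked, and at most $2$ otherwise. The optimum of {\tt CFCPP} is at most $\lceil\log_2n\rceil+2$ if $G$ is linked, and at least $k/2$ otherwise. Both gaps exceed $n^{1-\varepsilon}$ when $g$ is large.
\end{proof}

\section{Constant gaps in strong digraphs}\label{sec:strong}

Similar constructions limit what can be achieved in the original setting of~\cite{BTV}.

\begin{theorem}\label{th:strong}
For every $\varepsilon>0$, it is NP-hard to approximate {\tt MRET} within $4-\varepsilon$, and {\tt FCPP} within $2-\varepsilon$, in strong digraphs.
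\end{theorem}

\begin{proof}
Let $G$ be a split instance on $g$ vertices, let $k$ be a large constant, and put $w=kg$. Take copies $G^1,\dots,G^k$ of $G$. For each $i$, add a set $W_i$ of $w$ new vertices, each with an arc from $t_2^i$ and an arc to $s_1^i$. Call a couple \emph{main} if its two vertices lie in different sets $W_i$. In both constructions below, the digraph is strong and only $O(kw^2)$ couples are not main. So it suffices to compare the numbers of main couples, up to an error which is negligible against $k^2w^2$.

For {\tt MRET}, join the copies into the star $S_k(G)$. If $G$ is linked, schedule first the arcs leaving the sets $W_i$, then the bi-tree of Proposition~\ref{pr:star} in topological order, and then the arcs entering the sets $W_i$. All $k(k-1)w^2$ main couples are temporal. Suppose that $G$ is not linked. The interior of a path from $W_i$ to $W_j$, with $j\ne i$, is a path of the star from input $i$ to output $j$. By Proposition~\ref{pr:star}, at most $|X|\,|Y|\,w^2\le k^2w^2/4$ main couples are temporal.

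For {\tt FCPP}, join the copies instead by the arcs $t_1^is_2^{i+1}$, with indices modulo $k$. If $G$ is linked, an ordering starting with $P_2^1,W_1,P_1^1,\dots,P_2^k,W_k,P_1^k$ has $\binom k2w^2$ forward main couples. Suppose that $G$ is not linked, and fix an ordering. If $x\in W_i$ is the end of a forward main couple, then $G^i$ has a path from $s_2^i$ to $t_2^i$ lying before $x$. If $x$ is the start of one, then $G^i$ has a path from $s_1^i$ to $t_1^i$ lying after $x$. These paths would be disjoint, so no vertex plays both roles. At most $(kw)^2/4$ main couples are therefore forward.

The two gaps tend to $4$ and $2$ as $k$ grows.
\end{proof}

\section{Questions}

The main remaining question is the exact exponent. By Corollary~\ref{co:gap} and Proposition~\ref{pr:sqrt}, the largest value of $\con(D)/\temp(D)$ over digraphs of size $N$ also has its exponent between $2/5$ and $1/2$. What is this extremal exponent, and does it coincide with the approximation threshold? The proof of Theorem~\ref{th:hard} works with other gadgets. One with $r$ inputs and $r$ outputs, fully connectable in the linked case and of norm at most $\rho'$ otherwise, where $\rho'\ge 1$, gives the exponent $1-\log_r\rho'$. A single input can be connected to all outputs, so $\rho'\ge\sqrt r$, and this method cannot go past the exponent $1/2$ of our algorithm.

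In terms of the number of vertices alone, our bounds are $n^{2/5}$ and $n^{2/3}$. Does every digraph, however dense, have an ordering which keeps an $n^{-1/2-o(1)}$ fraction of its connected couples?

We have not optimized the constant in Theorem~\ref{th:two}. The three-branch example of~\cite{BBCOV} shows that it cannot exceed $1/3$, even for equal weights. Are two unrelated weights really worse than one?

\end{document}
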